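# Approximating k-means with O(k²/ε) same-cluster queries, with optimal exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ailon, Bhattacharya, Jaiswal and Kumar showed that $O(k^9/\varepsilon^4)$ same-cluster queries suffice to approximate Euclidean $k$-means within $1+\varepsilon$ in polynomial time. Later algorithms use at least cubically many queries in $k$, even for balanced clusters. We give an algorithm that makes $O(k^2/\varepsilon)$ queries and runs in time $O(ndk)$ on every input. We also show that $k^{2-\delta}\,\mathrm{poly}(1/\varepsilon)$ queries do not suffice for any $\delta>0$, unless $\mathsf{NP}\subseteq\mathsf{P/poly}$. Previous lower bounds were at most linear in $k$. The exponent of $1/\varepsilon$ is optimal under the randomized Exponential Time Hypothesis (ETH).

## 1. Introduction

Let $X$ be a multiset of $n$ points in $\mathbb R^d$. Write $d(x,C)$ for the distance from $x$ to a set $C$, and put
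$$\mathrm{cost}(Y,C)=\sum_{x\in Y}d(x,C)^2,\qquad \mathrm{OPT}=\min_{|C|\le k}\mathrm{cost}(X,C).$$
In the model of [AKB16, ABJK18], an oracle holds an arbitrary fixed optimal partition $X_1,\dots,X_k$. A *same-cluster query* asks whether two input points lie in the same part. The goal is to find at most $k$ centers of cost at most $(1+\varepsilon)\mathrm{OPT}$, in polynomial time and with few queries.

### Previous results

The following bounds are for constant success probability.

| Source | Queries | Scope |
|---|---|---|
| Ailon et al. [ABJK18] | $O(k^9/\varepsilon^4)$ | All inputs; time $O(ndk^9/\varepsilon^4)$ |
| Gamlath, Huang, Svensson [GHS18] | $\tilde O(k^4d\log n/\varepsilon^4)$ | No boundary points; also labels most points correctly |
| Chien, Pan, Milenkovic [CPM18] | $O(\kappa k^3/\varepsilon)$ | The imbalance $\kappa=n/(k\min_i\lvert X_i\rvert)$ can be as large as $n/k$ |
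| Li, Song, Zhang [LSZ21] | $O(k^3\log^4k/\varepsilon^4)$ | Related task: approximate all centroids except those of "reducible" clusters, for any target partition |
| **This paper** | $O(k^2/\varepsilon)$ | **All inputs; time $O(ndk)$** |

In a related model with a label predictor, Ergun et al. [EFSWZ22] state a bound of roughly $k/\varepsilon$ predictor queries. Their method assumes large clusters and samples from each predicted class, an operation that our oracle does not provide.

For lower bounds, [ABJK18] shows that $k/\mathrm{polylog}\,k$ queries are necessary for a small constant $\varepsilon$, under ETH. Karthik and Minzer [KM26], building on [CKSS26], conditionally rule out oracle-free running time $2^{(k/\varepsilon)^{1-\delta}}\mathrm{poly}(n,d)$. Enumerating the oracle's answers turns such time bounds into query bounds. This route cannot go beyond $\tilde O(k/\varepsilon)$ queries, because there is an oracle-free scheme with running time $2^{\tilde O(k/\varepsilon)}\mathrm{poly}(n,d)$ [FMS07].

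### New results

To *label* a point, compare it with one stored point from each cluster seen so far. This takes at most $k$ queries.

**Theorem 1.** For every $X$, $k$ and $\varepsilon\in(0,1)$, a randomized algorithm outputs at most $k$ centers that, with probability at least $0.99$, have cost at most $(1+\varepsilon)\mathrm{OPT}$. It labels $O(k/\varepsilon)$ points, makes $O(k^2/\varepsilon)$ same-cluster queries, and uses $O(ndk)$ arithmetic operations.

In the lower bounds, an *efficient algorithm* is randomized and runs in time polynomial in the input length and $1/\varepsilon$. It must succeed with probability at least $2/3$, whichever optimal partition the oracle holds.

**Theorem 2.** Fix $\delta\in(0,1)$.

(a) Unless $\mathsf{NP}\subseteq\mathsf{P/poly}$, no efficient $(1+\varepsilon)$-approximation algorithm makes only $k^{2-\delta}\,\mathrm{poly}(1/\varepsilon,d,\log n)$ queries.

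(b) Unless 3-SAT with $s$ clauses has circuits of size $2^{o(s)}$, no efficient algorithm achieves ratio $1+(\log_2 k)^{-30/\delta}$ with $O(k^{2-\delta})$ queries.

The corresponding statement for $\varepsilon$ follows from known hardness of 2-means (see [KM26, §1.1]). We include a short proof for completeness.

**Proposition 3.** Assume randomized ETH: 3-SAT with $s$ clauses has no bounded-error algorithm running in time $2^{o(s)}$. Then for no $\delta>0$ does an efficient $(1+\varepsilon)$-approximation algorithm make only $O(\varepsilon^{-1+\delta})$ queries, even for $k=2$.

Under these hypotheses, therefore, **a query bound $O(k^\alpha/\varepsilon^\beta)$ is achievable if and only if $\alpha\ge2$ and $\beta\ge1$.** We do not prove a joint lower bound $\Omega(k^2/\varepsilon)$ for every pair $(k,\varepsilon)$. In particular, for constant $\varepsilon$ the complexity remains between $k/\mathrm{polylog}\,k$ and $O(k^2)$.

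### Ideas used from elsewhere

Keeping one seed per optimal cluster comes from [ABJK18]. Our sampling probabilities are of the kind used for coresets [FMS07, LS10]. Lemma 7 is a leave-one-out stability argument in the tradition of [BE02, KL15]. The lower bound uses Reed–Solomon codes, Karp's reduction from SAT to Clique, signed incidence vectors as in [AKP24], and a covering argument in the style of [Adl78].

## 2. The algorithm

The algorithm does not try to estimate every centroid. Steps 1 and 2 find balls such that any solution with a center in each ball has expected cost $O(\mathrm{OPT})$, while forcing the centers into these balls loses little. The balls give an upper bound on the cost of each point. Step 3 samples in proportion to these bounds and solves a constrained least-squares problem for each label.

If $X$ has at most $k$ distinct points, we output them. So assume $\mathrm{OPT}>0$. Then all $X_i$ are nonempty. Let $\mu_i$ be the centroid of $X_i$, and put $\Delta_i=\mathrm{cost}(X_i,\mu_i)$ and $C^*=\{\mu_1,\dots,\mu_k\}$. We use two standard facts:
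$$\mathrm{cost}(X_i,c)=\Delta_i+|X_i|\,\|c-\mu_i\|^2,\qquad \|x-\mu_i\|=d(x,C^*)\quad(x\in X_i).\tag{1}$$
The parameter $\eta\in(0,1)$ will be a small constant times $\varepsilon$.

### Step 1: at most one seed per cluster

Run $D^2$-sampling ($k$-means++ seeding) for $2k$ rounds, stopping early if the cost reaches zero. This takes time $O(ndk)$. By Wei's theorem [Wei16], the resulting seed set $A_0\subseteq X$ satisfies $\mathbb E\,\mathrm{cost}(X,A_0)=O(\mathrm{OPT})$, with an absolute constant.

Label the seeds, and let $I$ be the set of labels that occur. Assign each point to a nearest seed. For $i\in I$, let $Y_i$ be the points assigned to seeds of label $i$. Among the seeds of label $i$, keep one, called $a_i$, that minimizes $\mathrm{cost}(Y_i,a_i)$. Put $\Phi=\mathrm{cost}(X,\{a_i:i\in I\})$.

**Lemma 4.** $\mathrm{OPT}\le\Phi\le18\,\mathrm{cost}(X,A_0)+8\,\mathrm{OPT}$. Hence $\mathbb E\Phi=O(\mathrm{OPT})$.

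*Proof.* The first inequality holds because $|I|\le k$. Let $b$ be the seed of label $i$ closest to $\mu_i$. If $x\in Y_i$ is assigned to the seed $a$, then
$$\|x-b\|\le\|x-a\|+2\|a-\mu_i\|=\|x-a\|+2d(a,C^*)\le3\|x-a\|+2d(x,C^*).$$
Square, sum, and use $\mathrm{cost}(Y_i,a_i)\le\mathrm{cost}(Y_i,b)$. ∎

Until the proof of Theorem 1, we condition on the outcome of Step 1.

Partition $X$ into the Voronoi cells $V_j$ of the points $a_j$, $j\in I$, breaking ties so that $a_j\in V_j$. Define
$$n_j=|V_j|,\qquad f=\frac\Phi k,\qquad r_j=2\sqrt{\frac{\mathrm{cost}(V_j,a_j)+f}{n_j}},\qquad \rho_x=\|x-a_j\|+r_j\quad(x\in V_j).$$
These definitions give
$$\sum_j n_jr_j^2\le8\Phi,\qquad\sum_x\rho_x^2\le18\Phi,\qquad n_j\rho_x^2\ge4f\quad(x\in V_j).\tag{2}$$
Let $H_j=\{z\in V_j:\|z-a_j\|\le r_j\}$. By Markov's inequality, $|H_j|\ge3n_j/4$. Also $\|z-x\|\le\rho_x$ for all $z\in H_j$ and $x\in V_j$.

Call $x$ *remote* if $d(x,C^*)>4\rho_x$. The next lemma shows that a single remote point forces every optimal cluster to be well represented when we sample in proportion to $\rho_x^2$.

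**Lemma 5.**

(a) If $x\in X_i\cap V_j$ is remote, then $|X_i|\ge n_j/4$.

(b) If some point is remote, then $|X_i|\rho_y^2\ge f/5$ for every $i\in[k]$ and every $y\in X_i$.

*Proof.* Let $x\in V_j$ be remote, and put $R=d(x,C^*)$. Every $z\in H_j$ has $\|z-x\|\le R/4$ and $d(z,C^*)\ge3R/4$. Hence
$$d(z,C^*)^2-\|z-x\|^2\ge R^2/2.\tag{3}$$

(a) Replace $\mu_i$ by $x$, and serve $X_i\cup H_j$ from $x$. By (1) and (3), the cost increases by at most $|X_i|R^2-|H_j\setminus X_i|R^2/2$. By optimality this quantity is nonnegative. So $2|X_i|\ge3n_j/4-|X_i|$.

(b) Take any $i\ne l$. Delete $\mu_i$ and serve $X_i$ from $\mu_l$, which increases the cost by $|X_i|\|\mu_i-\mu_l\|^2$. Every point $z$ still pays at least $d(z,C^*)^2$. Now open a center at the remote point $x$ and serve $H_j$ from it. By (2) and (3), this saves at least $\frac38n_jR^2\ge6n_j\rho_x^2\ge24f$. Optimality gives
$$|X_i|\,\|\mu_i-\mu_l\|^2\ge24f\qquad\text{for all }i\ne l.\tag{4}$$

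Let $y\in X_i\cap V_h$. If $|X_i|\ge n_h/4$, then (2) gives $|X_i|\rho_y^2\ge f$. Otherwise $y$ is not remote, by (a), and there is a point $z\in H_h\cap X_l$ for some $l\ne i$. Then
$$\|z-\mu_l\|\le\|z-\mu_i\|\le\|z-y\|+\|y-\mu_i\|\le5\rho_y.$$
Thus $\|\mu_i-\mu_l\|\le10\rho_y$, and (4) gives $|X_i|\rho_y^2\ge0.24f$. ∎

### Step 2: a ball for each seed

Put each $x\in X$ into a sample $S$ independently, with probability
$$p_x=\min\{1,\rho_x^2/(\eta f)\},$$
and label $S$. By (2), $\mathbb E|S|\le18k/\eta$.

For $i\in I$, let $W_i=\sum_{x\in S\cap X_i}1/p_x$. If $W_i>0$, let $\tilde\mu_i=W_i^{-1}\sum_{x\in S\cap X_i}x/p_x$. Set
$$R_i=\begin{cases}4r_i+\|\tilde\mu_i-a_i\|&\text{if }W_i\ge n_i/8,\\ 4r_i&\text{otherwise.}\end{cases}$$
Note that $R_i$ depends only on $S\cap X_i$.

For $i\in I$, let $B_i$ be the closed ball of radius $R_i$ around $a_i$. For $i\notin I$, let $B_i=\mathbb R^d$. Define
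$$u_x=(\|x-a_j\|+R_j)^2\quad(x\in V_j),\qquad U=\sum_xu_x.$$
If a center set $C$ meets $B_j$ for every $j\in I$, then
$$d(x,C)^2\le u_x\qquad\text{for all }x\in X.\tag{5}$$
The loss on cluster $i$ from imposing the balls will be measured by
$$D_i=\min\Big\{|X_i|\,d(\mu_i,B_i)^2,\ \sum_{x\in X_i}u_x\Big\}.$$

**Lemma 6.** $\mathbb EU=O(\Phi)$ and $\mathbb E\sum_iD_i=O(\eta\Phi)$.

*Proof.* For $i\in I$, put $\delta_i=\|a_i-\mu_i\|=d(a_i,C^*)$. Every $x\in V_i$ satisfies $\delta_i\le\|x-a_i\|+d(x,C^*)$, so
$$\sum_{i\in I}n_i\delta_i^2\le2\Phi+2\,\mathrm{OPT}\le4\Phi.\tag{6}$$
When $W_i\ge n_i/8$, convexity gives
$$n_i\|\tilde\mu_i-\mu_i\|^2\le8\sum_{x\in S\cap X_i}\|x-\mu_i\|^2/p_x.$$
The right side has expectation $8\Delta_i$. Therefore
$$\mathbb E[n_iR_i^2]\le3\,(16n_ir_i^2+n_i\delta_i^2+8\Delta_i).$$
Since $U\le2\Phi+2\sum_in_iR_i^2$, the first claim follows from (2) and (6).

For the second claim, note that $D_i=0$ unless $i\in I$ and $\delta_i>4r_i$. Fix such an $i$. Since $\rho_{a_i}=r_i$, the point $a_i\in X_i\cap V_i$ is remote. Lemma 5 gives $|X_i|\ge n_i/4$ and
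$$1/p_x-1\le\eta f/\rho_x^2\le5\eta|X_i|\qquad(x\in X_i).$$
Let $G_i=\sum_{x\in S\cap X_i}(x-\mu_i)/p_x$. We have $\mathbb EW_i=|X_i|$ and $\mathbb EG_i=0$. By independence,
$$\mathrm{Var}\,W_i\le5\eta|X_i|^2,\qquad\mathbb E\|G_i\|^2\le5\eta|X_i|\Delta_i.$$
Let $F_i$ be the event $W_i<|X_i|/2$. Chebyshev's inequality gives $\Pr[F_i]\le20\eta$.

Outside $F_i$ we have $W_i\ge n_i/8$, so $\tilde\mu_i\in B_i$. Since $\tilde\mu_i-\mu_i=G_i/W_i$, it follows that $D_i\le4\|G_i\|^2/|X_i|$. This case contributes at most $20\eta\Delta_i$ to $\mathbb ED_i$.

To handle $F_i$, observe that $D_i>0$ implies $R_i<\delta_i$. Hence we always have
$$D_i\le Z_i:=\sum_{x\in X_i\setminus V_i}u_x+\sum_{x\in V_i}(\|x-a_i\|+\delta_i)^2.$$
The variable $Z_i$ depends only on the radii $R_j$ with $j\ne i$, so it is independent of $F_i$. Thus
$$\mathbb ED_i\le20\eta\,(\Delta_i+\mathbb EZ_i).$$
By (6), $\sum_iZ_i\le U+10\Phi$. Summing over $i$ completes the proof. ∎

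### Step 3: projected weighted means

Draw $m=\lceil k/\eta\rceil$ independent points, choosing $x$ with probability $u_x/U$ and giving it weight $U/u_x$. Label them. Form the output $C$ as follows.

- For each label $i$ that occurs in this sample, take the weighted mean of the draws with label $i$ and project it onto $B_i$.
- For each $i\in I$ that does not occur, take $a_i$.

Then $|C|\le k$, and (5) holds for every possible sample.

**Lemma 7.** Conditionally on Steps 1 and 2, every $i\in[k]$ satisfies
$$\mathbb E\,\mathrm{cost}(X_i,C)\le\Delta_i+D_i+\frac{2U}{m+1}.$$

*Proof.* Consider $m+1$ independent draws $z_0,\dots,z_m$, with weights $w_t=U/u_{z_t}$. Let $C^{(t)}$ be the output computed from all draws except $z_t$, and put $\ell_t=d(z_t,C^{(t)})^2$. By (5), $w_t\ell_t\le U$.

Let $J=\{t:z_t\in X_i\}$. Since $z_t$ is independent of $C^{(t)}$,
$$\mathbb E\sum_{t\in J}w_t\ell_t=(m+1)\,\mathbb E\,\mathrm{cost}(X_i,C).\tag{7}$$

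Let $\Pi$ be the projection onto $B_i$, and suppose $J\neq\emptyset$. Put $\theta_t=w_t/\sum_{h\in J}w_h$, $\bar z=\sum_{t\in J}\theta_tz_t$ and $c=\Pi\bar z$. We claim that
$$\|z_t-c\|^2\ge(1-2\theta_t)\,\ell_t\qquad(t\in J).\tag{8}$$

If $|J|=1$, then $\theta_t=1$ and (8) is trivial. Otherwise write $\bar z=(1-\theta_t)\bar z'+\theta_tz_t$, where $\bar z'$ is the weighted mean over $J\setminus\{t\}$. Then $c'=\Pi\bar z'$ belongs to $C^{(t)}$. Put $v=c-c'$. The optimality conditions for the two projections give $\langle\bar z-c,v\rangle\ge0$ and $\langle\bar z'-c',v\rangle\le0$. Hence
$$\|v\|^2\le\langle\bar z-c',v\rangle\le\theta_t\langle z_t-c',v\rangle.$$
So $\|v\|\le\theta_t\|z_t-c'\|$, and therefore
$$\|z_t-c\|\ge(1-\theta_t)\|z_t-c'\|\ge(1-\theta_t)\sqrt{\ell_t}.$$
This proves (8).

Multiply (8) by $w_t$ and sum, using $w_t\ell_t\le U$ and $\sum_{t\in J}\theta_t=1$. Since $c$ minimizes the weighted sum of squared distances over $B_i$, we get
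$$\sum_{t\in J}w_t\ell_t\le\sum_{t\in J}w_t\|z_t-c\|^2+2U\le\sum_{t\in J}w_t\|z_t-\Pi\mu_i\|^2+2U.$$
The inequality between the outer terms also holds when $J=\emptyset$. Taking expectations and using (7) and (1),
$$\mathbb E\,\mathrm{cost}(X_i,C)\le\Delta_i+|X_i|\,d(\mu_i,B_i)^2+\frac{2U}{m+1}.$$
By (5) we also have $\mathrm{cost}(X_i,C)\le\sum_{x\in X_i}u_x$. The two bounds together give the lemma. ∎

### Proof of Theorem 1

Sum Lemma 7 over $i$, and apply Lemmas 6 and 4. Over all three steps,
$$\mathbb E\,\mathrm{cost}(X,C)\le\mathrm{OPT}+\mathbb E\sum_iD_i+2\eta\,\mathbb EU\le(1+O(\eta))\,\mathrm{OPT}.$$
Choose $\eta=\Theta(\varepsilon)$ so that the right side is at most $(1+\varepsilon/4)\mathrm{OPT}$. Since $\mathrm{cost}(X,C)\ge\mathrm{OPT}$ always holds, Markov's inequality shows that the cost exceeds $(1+\varepsilon)\mathrm{OPT}$ with probability at most $1/4$.

Abort the run before labeling $S$ if $|S|>72k/\eta$. This also has probability at most $1/4$. A run now labels $O(k/\varepsilon)$ points and succeeds with probability at least $1/2$. The cheapest output of seven independent runs succeeds with probability greater than $0.99$.

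With an alias table for Step 3, a run takes $O(ndk+(k/\varepsilon)(k+d))$ operations. This is $O(ndk)$ if $k/\varepsilon\le n$. If $k/\varepsilon>n$, we instead label all points and output the exact centroids, which meets the same bounds. ∎

## 3. The exponent of k is optimal

We encode many satisfiable formulas in one $k$-means instance, so that any good clustering reveals witnesses for most of them. There are almost $k$ formulas, and the oracle hides each witness in one of almost $k$ places. An algorithm with far fewer than $k^2$ queries must therefore solve a typical formula without locating its hidden witness.

### 3.1 The instance

Consider 3-CNF formulas with $s$ clauses over $3s$ available variables, with three distinct literals in each clause.

**Types.** A *type* is a pair consisting of a clause index and a literal, so there are $6s^2$ types. Choose a prime $q$ with $6s^2<q\le12s^2$, and identify the types with a set $T\subseteq\mathbb F_q\setminus\{0\}$.

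Two distinct types *conflict* if they have the same clause index or opposite literals. The conflict graph is $(7s-2)$-regular. Orient it arbitrarily, and let $b_\tau$ be the signed incidence vector of the vertex $\tau$. Then $\|b_\tau\|^2=7s-2<q$. For distinct types, $\langle b_\tau,b_{\tau'}\rangle$ is $-1$ if they conflict and $0$ otherwise.

For a formula $\psi$, let $T(\psi)$ consist of the $3s$ types $(j,\ell)$ such that $\ell$ occurs in clause $j$. A *witness* is a conflict-free subset of $T(\psi)$ of size $s$. A witness exists exactly when $\psi$ is satisfiable.

**Polynomials.** Fix an integer $t$ with $2\le t\le s$. For $p\in\mathbb F_q[z]$ of degree at most $t$, let $\tau(p)$ be its coefficient of $z^t$. Let $\chi_p\in\{0,1\}^{\mathbb F_q^2}$ be the indicator vector of its graph. Then $\langle\chi_p,\chi_{p'}\rangle$ counts the places where $p$ and $p'$ agree. For $p\ne p'$ this number is at most $t$, and it is at most $t-1$ if $\tau(p)=\tau(p')$.

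Put
$$N=\binom qt,\qquad K=\Big\lfloor\frac N{2q}\Big\rfloor.$$
Fix distinct polynomials $g_1,\dots,g_K$ of degree less than $t$, called *anchors*. The polynomials with $\tau(p)\in T$ are called *tokens*.

**Points.** Given formulas $\psi_1,\dots,\psi_K$, create one integer point for each token $p$ and each anchor $g_i$:
$$x_p=\big(q^2\chi_p,\ q\,b_{\tau(p)},\ e_{\tau(p)},\ \mathbf 0\big),\qquad x_{g_i}=\big(q^2\chi_{g_i},\ \mathbf 0,\ \mathbf 1_{T(\psi_i)},\ \mathbf 1\big).$$
The third block is indexed by $T$. The fourth has $\lambda-3s$ coordinates, where $\lambda=q^2(7s-2)+1\le q^3$. For every point, the last three blocks have total squared norm $\lambda$, so the point has squared norm $q^5+\lambda$. We identify points with their polynomials.

There are $n=K+6s^2q^t$ points. Set $k=n-Ks$. Then
$$q^t\le k\le n\le q^{t+1},\qquad d=O(q^3).$$

### 3.2 Optimal and near-optimal partitions

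For distinct points, put $\sigma(p,p')=\langle x_p,x_{p'}\rangle-tq^4$. Call the pair *bad* if $\tau(p)=\tau(p')$, or if both are tokens and their types conflict. In particular, any two anchors form a bad pair. The construction gives the following bounds.

1. A bad pair has $\sigma\le-q^2$. When $\tau(p)=\tau(p')$, this follows from $\sigma\le-q^4+\lambda$.
2. Any other pair of tokens has $\sigma\le0$.
3. An anchor $g_i$ and a token $p$ have $\sigma\le1$ if $\tau(p)\in T(\psi_i)$, and $\sigma\le0$ otherwise.

Equality holds in items 2 and 3 when the two polynomials agree in exactly $t$ places.

Put $L=q^5+\lambda-tq^4\le q^5$. The cost of a nonempty set $S$ about its centroid is
$$\sum_{p\in S}\|x_p\|^2-\frac1{|S|}\Big\|\sum_{p\in S}x_p\Big\|^2=(|S|-1)L-\mathrm{sc}(S),$$
where the *score* of $S$ is
$$\mathrm{sc}(S)=\frac2{|S|}\sum_{\{p,p'\}\subseteq S}\sigma(p,p').$$
A partition into $k$ nonempty parts therefore costs $LKs$ minus the sum of its scores.

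We say that a partition *solves $i$* if the part containing $g_i$ has no bad pair and its token types include a witness for $\psi_i$. This can be checked in polynomial time, and it certifies that $\psi_i$ is satisfiable.

**Lemma 8.** A part with a bad pair, or with no anchor, has score at most $0$. Every other part contains exactly one anchor $g_i$ and has score at most $2s/(s+1)$. If $i$ is not solved, its score is at most $2(s-1)/s$.

*Proof.* Only anchor–token pairs contribute positively to $\sum\sigma$, and they contribute at most $|S|^2/4$ in total.

Suppose $|S|\ge2q$. By Cauchy–Schwarz, at least $\frac12(|S|^2/q-|S|)\ge|S|^2/(4q)$ pairs have equal $\tau$. These pairs are bad, so the score is at most $0$. If $|S|<2q$, a single bad pair outweighs all positive contributions.

A part without bad pairs has at most one anchor. If it has none, its score is at most $0$. Otherwise let $g_i$ be its anchor, and suppose it has $h$ tokens with types in $T(\psi_i)$. These types are distinct and conflict-free. Thus $h\le s$, with equality only if $i$ is solved. The score is at most $2h/(h+1)$. ∎

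Let $\mathcal P$ be the set of the $N$ monic polynomials of degree $t$ with $t$ distinct roots in $\mathbb F_q$. For $P\in\mathcal P$, define the *line*
$$\mathcal L_i(P)=\{g_i+\tau P:\tau\in T\cup\{0\}\}.$$
Two distinct points $p,p'$ of a line agree in exactly $t$ places. They also determine $P$ and $i$, because
$$P=\frac{p-p'}{\tau(p)-\tau(p')},\qquad g_i=p-\tau(p)P.\tag{9}$$

Call $(P_1,\dots,P_K)$ *admissible* if the lines $\mathcal L_i(P_i)$ are pairwise disjoint. For fixed $i$, a token lies on at most one line $\mathcal L_i(P)$. Lines chosen for the other anchors contain fewer than $Kq\le N/2$ tokens, so they leave at least $N/2$ choices for $P_i$. Hence admissible tuples exist. Moreover:

> (∗) In a uniformly random admissible tuple, conditionally on $(P_j)_{j\ne i}$, the polynomial $P_i$ is uniform on a set of size at least $N/2$.

Suppose each $\psi_i$ has a witness $w_i$. For an admissible tuple, the *planted partition* has the parts
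$$S_i=\{g_i\}\cup\{g_i+\tau P_i:\tau\in w_i\},\qquad i\in[K],$$
and all other points are singletons. It has exactly $k$ parts.

**Lemma 9.** Every planted partition is optimal. Every partition into $k$ nonempty parts with cost at most $(1+q^{-7})\mathrm{OPT}$ solves at least $3K/4$ indices.

*Proof.* Each $S_i$ has score $2s/(s+1)$, so Lemma 8 gives optimality. In particular, $\mathrm{OPT}\le q^5Ks$.

By the same lemma, a partition with $u$ unsolved indices costs at least $\mathrm{OPT}+2u/(s(s+1))$. Finally,
$$q^{-7}\,\mathrm{OPT}\le \frac{Ks}{q^2}\le \frac{K}{2s(s+1)},$$
so $u\le K/4$. ∎

Given at most $k$ centers, we form their nearest-center partition and split parts until there are exactly $k$. This does not increase the cost. We may therefore treat an algorithm's output as a partition into $k$ nonempty parts.

### 3.3 Removing the oracle

**Lemma 10.** Suppose an algorithm achieves ratio $1+q^{-7}$ on these instances with probability at least $2/3$, in time $\mathcal T$ and with at most $Q\le KN/128$ queries. Then satisfiability of $s$-clause formulas has circuits of size $\mathrm{poly}(\mathcal T,q^t)$.

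*Proof.* We stop the algorithm after $\mathcal T$ steps, whatever answers it receives. Fix a witness for every satisfiable formula.

Let $\mathcal F$ be any nonempty set of satisfiable $s$-clause formulas. Choose the following independently and uniformly:

- formulas $\psi_1,\dots,\psi_K\in\mathcal F$;
- an admissible tuple $(P_1,\dots,P_K)$;
- the algorithm's coins;
- an index $i\in[K]$.

The input points do not depend on the tuple.

In the *real run*, the oracle holds the planted partition. By Lemma 9, this run solves $i$ with probability at least $\frac23\cdot\frac34=\frac12$.

The *blind run* uses the same input and coins. Its queries are answered according to the planted partition with $S_i$ broken into singletons. These answers can be computed without $w_i$ or $P_i$.

Call a query on two distinct points an *$i$-query* if both lie on $\mathcal L_i(P)$ for some $P\in\mathcal P$. Call it a *hit* if $P=P_i$. By (9), a query is an $i$-query for at most one $i$, and it determines $P$. The two runs coincide up to and including the asking of the first hit. So if they differ, one of the following events occurs.

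1. *One of the first $\lfloor N/16\rfloor$ $i$-queries of the blind run is a hit.* Condition on everything except $P_i$. The blind run is then fixed, so by (∗) this event has probability at most $(N/16)/(N/2)=1/8$.

2. *The real run makes more than $N/16$ $i$-queries.* In any real run this holds for at most $16Q/N\le K/8$ indices. The real run is independent of $i$, so this event has probability at most $1/8$.

Thus the blind run solves $i$ with probability at least $1/4$.

The blind run is determined by $\psi_i$ and an *advice string*. This string consists of $i$, the coins, and the triples $(\psi_j,w_j,P_j)$ for $j\ne i$. Conditionally on the advice, $\psi_i$ is uniform in $\mathcal F$. By averaging, some fixed advice string makes the blind run find witnesses for at least a quarter of $\mathcal F$.

Start with the set of all satisfiable formulas, of which there are at most $(6s)^{3s}$. Apply the preceding conclusion repeatedly to those not yet solved. After $O(s\log s)$ repetitions, every satisfiable formula is solved by one of the advice strings.

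The circuit performs the blind run with each of these strings and accepts if it finds a witness. It never accepts an unsatisfiable formula, and its size is $\mathrm{poly}(\mathcal T,q^t)$. ∎

### Proof of Theorem 2

(a) Let $t$ be a constant and take $\varepsilon=q^{-7}$. For large $s$, the factor $\mathrm{poly}(1/\varepsilon,d,\log n)$ is at most $q^c$, where $c$ does not depend on $t$. So the algorithm makes at most $q^{(2-\delta)(t+1)+c}$ queries. On the other hand, $KN=\Omega_t(q^{2t-1})$.

Choose $t$ with $(2-\delta)(t+1)+c<2t-1$. Lemma 10 then applies for all large $s$ and gives polynomial-size circuits for 3-SAT.

(b) Take $t=\lfloor s^{\delta/2}\rfloor$. Since $\log_2k\ge t$ and $q^7=O(s^{14})$, we have $(\log_2k)^{-30/\delta}\le q^{-7}$ for large $s$.

Also $t\le q^{\delta/4}$, so $N\ge(q/t)^t\ge q^{(1-\delta/4)t}$. Hence $KN=\Omega(q^{(2-\delta/2)t-1})$. The number of queries is $O(q^{(2-\delta)(t+1)})=o(KN)$. Lemma 10 gives circuits of size $q^{O(t)}=2^{o(s)}$. ∎

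## 4. The exponent of 1/ε is optimal

We prove Proposition 3. Dinur's PCP theorem [Din07] and the linear-size reductions of [PY91] give constants $D\in\mathbb N$ and $\gamma\in(0,1)$ with the following property. An $s$-clause formula can be mapped in polynomial time to a graph with $\nu\le s\,\mathrm{polylog}\,s$ vertices and maximum degree at most $D$, such that any cut within additive $\gamma\nu$ of the maximum decides satisfiability.

Put $H=4D^2$, and let $W=\Theta(\nu)$ be a perfect square with $W\ge4H\nu/\gamma$. Represent each vertex by its signed incidence vector. In one new coordinate, add $W$ copies of each of the two *heavy points* $\pm\sqrt{H/W}\,e_0$.

The points sum to zero, and their total squared norm is $M=O(\nu)$. A partition into nonempty parts $Y,Y'$ costs $M-g$, where
$$g=\Big\|\sum_{x\in Y}x\Big\|^2\Big(\frac1{|Y|}+\frac1{|Y'|}\Big).$$
A partition with an empty part has $g=0$. We need only consider nearest-center partitions with consistent tie-breaking, which keep identical copies together.

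Suppose all heavy points lie on one side. The other side is then a vertex set $S$, and $g\le2D$ because $\mathrm{cut}(S)\le D|S|$.

Suppose instead that the two heavy points are separated, and let $S$ be the set of vertices on one side. Then
$$g=\frac{(HW+\mathrm{cut}(S))(2W+\nu)}{W(W+\nu)+|S|(\nu-|S|)}.$$
Put $\Sigma=\frac{2W+\nu}{W(W+\nu)}\ge\frac1W$. We can write $g=\Sigma\,(HW+\mathrm{cut}(S)-e_S)$, where
$$0\le e_S\le(HW+D\nu)\frac{\nu^2}{W^2}\le\frac{2H\nu^2}W\le\frac{\gamma\nu}2.$$
The choice $S=\emptyset$ already gives $g\ge H\ge2D+1$.

Take $\varepsilon=\gamma\nu/(2WM)=\Omega(1/\nu)$. A $(1+\varepsilon)$-approximation has $g$ within $\gamma\nu/(2W)<1$ of its maximum, so it separates the heavy points. Its value of $\mathrm{cut}(S)-e_S$ is then within $\gamma\nu/2$ of the maximum. Hence its cut is within $\gamma\nu$ of the maximum cut.

Suppose $O(\varepsilon^{-1+\delta})$ queries suffice, where we may assume $\delta<1$. Draw the algorithm's coins once. Run it, within its time bound, on each of the $2^{O(\nu^{1-\delta})}$ possible answer strings, and keep the cheapest output. One string is that of a true oracle. So this decides satisfiability with probability at least $2/3$ in time $2^{o(s)}$, contradicting randomized ETH. ∎
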